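# Manin problems over finite fields for Shimura varieties of Hodge type

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Fix a Shimura variety of Hodge type and a level. We study over which finite fields a given Shimura $F$-crystal comes from a point of a good reduction. All Newton and Ekedahl–Oort strata have points over $\mathbb F_{p^{r_0}}$, with $r_0$ independent of $p$. For $\mathbb Q$-non-basic crystals that satisfy an abelian condition, the integral Manin problem is solvable over all finite fields of large degree, uniformly in $p$ and in the crystal. For the rational problem over a given finite field we give a sufficient condition and, at deep level, a necessary one; they differ only in boundary cases. For principally polarized abelian varieties, every non-empty intersection of a Newton and an Ekedahl–Oort stratum has an $\mathbb F_p$-point, for all $p$.

**MSC (2020).** 11G10, 11G18, 11G25, 14G15, 14G35, 14L05, and 20G30.

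**KEY WORDS.** Shimura varieties, finite fields, $F$-crystals, Newton polygons, central leaves, and Steinberg quotients.

## 1. Introduction

Let $p$ be a prime and let $\mathbb F$ be an algebraic closure of $\mathbb F_p$. Manin asked whether each symmetric Newton polygon with slopes in $[0,1]$ comes from an abelian variety over $\mathbb F$. Honda and Serre showed that it does (see [26]). Vasiu [28] posed a rational and an integral version of this question for Shimura varieties of Hodge type with hyperspecial level. His Main Theorem 5.2.3 solves the rational one over algebraically closed fields, under two extra conditions if $p=2$. Over such fields both versions are now understood. See [30] for the PEL type, [20], [11], and [12] for the Hodge type, [24] for the abelian type, and [22] for models that include the exceptional types at large primes.

This paper is about finite fields. The formulas of [21], [13], and [8] count points over a finite field in terms of Kottwitz triples, and [21] characterizes the triples that come from points. They do not say whether a triple with a given Newton point exists over a given field. It need not exist, even if the $F$-crystal is defined over that field.

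**1.1. Example.** Consider a Hilbert modular variety for a totally real field of degree $n\ge3$ in which $p$ splits completely. The $F$-crystal that is ordinary at one prime above $p$ and supersingular at the others is defined over $\mathbb F_p$. At an $\mathbb F_p$-point of its Newton stratum, the trace of Frobenius would be a non-zero integer of the field, divisible by $n-1$ primes above $p$, with all conjugates at most $2\sqrt p$ in absolute value. Thus $p^{n-1}\le 2^np^{n/2}$, which is false for $p>64$.

**1.2. The language.** Fix a Shimura pair $(G,X)$ of Hodge type, a symplectic embedding $G\hookrightarrow\mathbf{GSp}(V)$, and a compact, open subgroup $K$ of $G(\mathbb A_f)$. A prime $p$ is *good* if $K=K_pK^p$ with $K_p=G(\mathbb Z_p)$ hyperspecial. Let $v$ be a prime of the reflex field above a good $p$. Let $\mathcal N$ be the integral canonical model of level $K_p$ at $v$ (see [10], [9]). Let $\mathcal N_K:=[\mathcal N/K^p]$; it is a smooth stack, and a scheme if $K^p$ is small.

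Let $k\subset\mathbb F$ be a field with $q=p^r$ elements that contains the residue field $k(v)$. Let $B(k):=W(k)[\frac1p]$, $W:=W(\mathbb F)$, and $L:=W[\frac1p]$, with Frobenius $\sigma$. Let $T$ be a maximal torus of a Borel subgroup scheme of $G_{\mathbb Z_p}$. Let $\mu\in X_*(T)$ be dominant and such that $\sigma^{-1}(\mu)$ is conjugate to the Hodge cocharacters $\mu_h$, $h\in X$. Put
$$\mathcal B(k):=G(W(k))\,\mu(\tfrac1p)\,G(W(k)),\qquad \mu_k:=\mu+\sigma(\mu)+\dots+\sigma^{r-1}(\mu),$$
and define $\mathcal B(\mathbb F)$ in the same way.

Each $b\in\mathcal B(k)$ defines a Shimura $F$-crystal with tensors $\mathcal C_b:=(V^*_{\mathbb Z_p}\otimes W(k),b\sigma)$, as in [28, 5.1.1]. Each $y\in\mathcal N_K(k)$ defines such an object $\mathcal C_y$.

**1.2.1. Definition.** The Manin problem for $b\in\mathcal B(k)$ is *solvable over* $k$ if there exists $y\in\mathcal N_K(k)$ such that $\mathcal C_y\otimes\mathbb F$ and $\mathcal C_b\otimes\mathbb F$ are rationally isomorphic.

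**1.2.2. The abelian conditions.** Let $\rho:G^{\rm sc}\to G$ be the simply connected cover of $G^{\rm der}$. Write $b\in\rho(G^{\rm sc}(B(k)))\,t$ with $t\in T(B(k))$. Let $o(b)$ be the class of $N_{B(k)/\mathbb Q_p}(t)\in T(\mathbb Q_p)$ in the abelian group
$$G(\mathbb A_f)/G(\mathbb Q)_+\,\rho(G^{\rm sc}(\mathbb A_f))\,K^p.$$
Modulo $K_p$, this is the class of $\mu_k(\frac1p)$. By the reciprocity law [3, 2.6], the last class is trivial if and only if:

**(♮)** the generic fibre of $\mathcal N_K$ has a geometrically connected component over $B(k)$.

As $k$-points lift to $W(k)$, condition (♮) is necessary for $\mathcal N_K(k)\neq\emptyset$. For $K=\mathbf{GSp}_{2g}(\hat{\mathbb Z})$, the equality $o(b)=1$ says that $\mathcal C_b$ comes from a principally quasi-polarized $p$-divisible group over $k$.

**1.2.3. Two numbers.** Let $\nu_b$ be the dominant conjugate of the *inverse* of the Newton quasi-cocharacter of $b$. We call $b$ *$\mathbb Q$-non-basic* if $\nu_b$ is non-trivial in each $\mathbb Q$-simple factor of $G^{\rm ad}$.

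The group $\Gamma:=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on the set $\Delta$ of simple roots. Let $\omega_\alpha$, $\alpha\in\Delta$, be the fundamental weights. Let $e_\alpha$ (resp. $e^-_\alpha$) be the largest element of $\langle\omega_\alpha,\mu_k\rangle+\mathbb Z$ that is at most (resp. less than) $r\langle\omega_\alpha,\nu_b\rangle$. With $O$ running through the $\Gamma$-orbits in $\Delta$, let
$$e(b,k):=\min_O\sum_{\alpha\in O}e_\alpha,\qquad e^-(b,k):=\min_O\sum_{\alpha\in O}e^-_\alpha.$$

**1.3. The basic results.**

**1.3.1. Main Theorem.** *There exist $c,r_0\in\mathbb N$, depending only on $(G,X,K)$, such that the following hold for all good $p$, all $v$, all $k$, and all $b\in\mathcal B(k)$.*

**(a)** *If (♮) holds, $e^-(b,k)>0$, and $q\ge c$, then the Manin problem for $b$ is solvable over $k$.*

**(b)** *If $k=\mathbb F_p$, then in (a) it suffices to assume $e(b,k)>0$ instead of $e^-(b,k)>0$.*

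**(c)** *Let $m\ge0$. If $b$ is $\mathbb Q$-non-basic, $o(b)=1$, and $r\ge c(m+1)$, then there exist $y\in\mathcal N_K(k)$ and an isomorphism $\mathcal C_y\otimes\mathbb F\simeq\mathcal C_b\otimes\mathbb F$ whose reduction mod $p^m$ is defined over $k$.*

**(d)** *For each $w\in G(W)$ that normalizes $T$, there exists $y\in\mathcal N_K(\mathbb F_{p^{r_0}})$ with $\mathcal C_y\otimes\mathbb F\simeq\mathcal C_{w\mu(1/p)}$. Thus each Newton stratum and each Ekedahl–Oort stratum has an $\mathbb F_{p^{r_0}}$-point.*

Part (d) gives the existence statement of [28, Main Thm. 5.2.3] over a field whose degree does not depend on $p$. Part (c) is the integral Manin problem; one constant serves all primes and all the central leaves concerned. The next theorem shows that the conditions in (a) and (b) are sharp up to boundary cases.

**1.3.2. Theorem.** *There exist a compact, open subgroup $K_0$ and $c'\in\mathbb N$, depending only on $(G,X)$, with the following property. Let $K\subseteq K_0$, let $p\ge c'$, and let $b\in\mathcal B(k)$ be $\mathbb Q$-non-basic. If the Manin problem for $b$ is solvable over $k$, then $e(b,k)\ge0$ and each orbit $O$ contains a root $\alpha$ with $e_\alpha>0$.*

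**1.3.3. Corollary.** *Suppose that $\Gamma$ acts trivially on $\Delta$, that $K\subseteq K_0$, and that $p\ge\max(c,c')$. The Manin problem for a $\mathbb Q$-non-basic $b\in\mathcal B(\mathbb F_p)$ is solvable over $\mathbb F_p$ if and only if (♮) holds and $e(b,\mathbb F_p)>0$.*

For $\mathbf{GSp}_{2g}$ with $g\ge 2$ and a non-supersingular polygon $\xi$, we have $e_i=\frac{ri}2-\lceil r\xi(i)\rceil$ for $1\le i\le g$. Suppose that the level is deep, $p$ is large, and (♮) holds. Then the stratum of $\xi$ has an $\mathbb F_p$-point exactly when its $p$-rank is at least $2$. It has a $k$-point whenever $r>2g$. If $g$ is odd, the stratum with slopes $\frac12\pm\frac1{2g}$ has none for $r=2g-2$.

Without level structure there is no obstruction in the Siegel case, for any $p$.

**1.3.4. Theorem.** *Let $p$ be any prime and let $A$ be a principally polarized abelian variety over $\mathbb F$. There exists a principally polarized abelian variety $A_0$ over $\mathbb F_p$ with the same Newton polygon as $A$ and with $A_0[p]_{\mathbb F}\simeq A[p]$.*

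**1.4. On the proofs and their limits.** We construct the Frobenius conjugacy class of $y$ as a rational point of an adelic box in a Steinberg quotient. This extends the view of Weil polynomials as lattice points taken in [4]. We use Vinberg's enhanced group [31] and Kottwitz's description [17] of Newton points by fundamental characters. The passage from a conjugacy class to a special point follows ideas of [19], [28], and [12], and the passage to a $k$-point rests on [11].

Section 3 shows that the cohomological obstruction can be removed at a cost independent of $p$. Section 4 computes the size of the box at $p$ and proves 1.3.1 and 1.3.2. Section 5 proves 1.3.4 and is independent of the rest.

We do not make the constants explicit. We also do not decide all the boundary cases $e\ge0\ge e^-$; for $\mathbb Q$-non-basic $b$ they involve only finitely many values of $r$. One of them is Example 1.1 with $k=\mathbb F_{p^2}$, which leads to a problem on quadratic non-residues in very short ranges.

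## 2. Preliminaries

Subsection 2.1 fixes conventions and Subsection 2.2 introduces coordinates on conjugacy classes. Subsections 2.3 to 2.5 prove three lemmas on these coordinates.

**2.1. Notations and conventions.** A *constant* depends only on $(G,X,K)$. We fix $\overline{\mathbb Q}\subset\mathbb C$ and an embedding $\overline{\mathbb Q}\hookrightarrow\bar L$ that induces $v$. Let $\Gamma_p\subset\Gamma$ be the decomposition group. We normalize $|p|=p^{-1}$ and $\mathrm{ord}(p)=1$. Weyl groups are denoted $W_G$, $W_S$, etc. We write $b^{(r)}:=b\sigma(b)\cdots\sigma^{r-1}(b)$.

For a reductive group $I$ over $\mathbb Q_p$, let $\kappa_I:I(L)\to\pi_1(I)_{\Gamma_p}$ be the Kottwitz map. A $\sigma$-conjugacy class is determined by its Newton point and $\kappa_I$, and $\kappa_I$ is bijective on basic classes [15]. As $p$ and $b$ vary, $\nu_b$ takes only finitely many values.

As $\mu$ is minuscule, the comparison of the Iwasawa and Cartan decompositions [2, 4.4.4] gives:

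**2.1.1. Fact.** *Let $P$ be a standard parabolic subgroup scheme of $G_{\mathbb Z_p}$ with Levi quotient $M$. The image in $M(L)$ of an element of $P(L)\cap\mathcal B(\mathbb F)$ lies in $M(W)\mu'(\frac1p)M(W)$ for some $\mu'\in W_G\mu$.*

**2.2. The group $H$.** Fix a decomposition $G^{\rm sc}=S\times S_0$ over $\mathbb Q$. There are finitely many, so constants can be chosen to work for all. We need $S_0\ne1$ only for 1.3.1 (d).

Let $\Delta_S\subseteq\Delta$ be the set of simple roots of $S$. Let $F=\prod_OF_O$ be the étale $\mathbb Q$-algebra with $\mathrm{Hom}(F,\overline{\mathbb Q})=\Delta_S$, and let $R:=\mathrm{Res}_{F/\mathbb Q}\mathbb G_m$. The fundamental weights embed $Z(S)$ in $R$. Using the antidiagonal embedding of $Z(S)$, put
$$S_+:=(S\times R)/Z(S),\qquad G_1:=Z^0(G)\rho(S),\qquad H:=G_1\times_{S^{\rm ad}}S_+ .$$
The group $H$ is a central extension of $G_1$ by $R$, with derived group $S$. We write $\bar\gamma$ for the image in $G_1$ of a point $\gamma$ of $H$. By Hilbert 90, field-valued points of $G_1$ lift to $H$. The group $G$ acts on $H$ by conjugation through $S^{\rm ad}$. Let $\det:H\to D:=H/S$ be the projection.

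Let $V_\alpha$ be the fundamental representations of $S$, and let $n$ be the order of $Z(S)$. The formulas
$$\chi_\alpha(s,z):=z_\alpha\,\mathrm{tr}(s|V_\alpha),\qquad\lambda(s,z):=z^n$$
define over $\mathbb Q$ a morphism $\chi:H\to\mathrm{Res}_{F/\mathbb Q}\mathbb A^1$ and a homomorphism $\lambda:D\to R$. By [25, Sects. 6 and 8], $(\det,\chi)$ is smooth at regular elements, and the regular elements of each geometric fibre form one non-empty $S$-orbit. This also holds in positive characteristic. If a fibre contains a regular semisimple element, then it equals this orbit and the stabilizers are maximal tori.

Relative to a point $d$ of $D$ we use the normalized absolute values
$$\|a_\alpha\|:=|a_\alpha|\,|\lambda_\alpha(d)|^{-1/n}.$$
We define $\|a\|_u$ for a place $u$ of $F$ in the same way. For expressions in an element $\gamma$ of $H$, we take $d=\det\gamma$. If $d\in D(\mathbb Q)$, then by the product formula this normalization does not change the norm of an idèle of $F_O$.

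For $\gamma\in H(\bar L)$, choose a maximal torus through its semisimple part, and choose positive roots such that $|\alpha(\gamma)|\ge1$ for all $\alpha>0$. Let $\omega_\alpha$ also denote the highest weight in $\chi_\alpha$. Then
$$|\chi_\alpha(\gamma)|\le|\omega_\alpha(\gamma)|,\quad\text{with equality if }|\alpha(\gamma)|>1.\tag{1}$$

At a good prime $\ell$ all these groups have reductive models over $\mathbb Z_\ell$. Let $T_H$ be the maximal torus of $H_{\mathbb Z_\ell}$ that corresponds to the torus $T$ of Subsection 1.2, taken at $\ell$. The inverse image of $K_\ell$ in $H(\mathbb Q_\ell)$ is $H_\ell:=R(\mathbb Q_\ell)H(\mathbb Z_\ell)$. By Lang's theorem, the $\mathbb Z_\ell$-points of any maximal torus of $H_{\mathbb Z_\ell}$ surject onto $D(\mathbb Z_\ell)$.

**2.3. Lemma.** *Let $\ell$ be good and let $\theta\in T_H(\mathbb Q_\ell)$. Suppose that $|\alpha(\theta)|\ge1$ for all $\alpha\in\Delta_S$, with equality on each component of $\Delta_S$ that contains two adjacent roots conjugate under Frobenius. Then $\chi(S(\mathbb Z_\ell)\theta)$ contains all $a\in F\otimes\mathbb Q_\ell$ such that $|a_\alpha|\le|\omega_\alpha(\theta)|$ for all $\alpha$.*

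*Proof:* (For split groups compare [18].) We can work in $S_+$, one $\mathbb Q_\ell$-simple factor at a time. Multiplying $\theta$ by an element of $R(\mathbb Q_\ell)$, we can assume that $\omega_\alpha(\theta)=1$ for all $\alpha$.

If $|\alpha(\theta)|=1$ for all $\alpha$, then $\theta\in S_+(\mathbb Z_\ell)$. The regular orbit in $S\theta$ above $a$ mod $\ell$ has an $\mathbb F_\ell$-point by Lang's theorem. By smoothness this point lifts to a point above $a$.

Otherwise, the roots in each Frobenius orbit are pairwise orthogonal. Choose a Frobenius-stable pinning and order $\Delta_S$ orbit by orbit. Then Steinberg's section $s(z):=\prod_\alpha x_\alpha(z_\alpha)\dot s_\alpha$ is defined over $\mathbb Z_\ell$. As in [25, Sect. 7], only dominant weights contribute to the trace, and
$$\chi_\alpha(s(z)\theta)=\pm z_\alpha+\sum_{\beta<\omega_\alpha,\ \beta\ \rm dominant}m_\beta\,\beta(\theta)\prod_{\alpha'}z_{\alpha'}^{\langle\beta,\alpha'^\vee\rangle},\qquad m_\beta\in\mathbb Z.$$
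Here $|\beta(\theta)|\le1$, and $z_{\alpha'}$ occurs in the sum only if $\omega_{\alpha'}$ has smaller height than $\omega_\alpha$. Thus $z\mapsto\chi(s(z)\theta)$ is an automorphism over $\mathbb Z_\ell$. $\square$

**2.4. Lemma.** *Let $\gamma\in H(\bar L)$ be regular semisimple, with centralizer $T_\gamma$ in $S$. Let $j:=\mathrm{ord}\prod_{\alpha>0}(1-\alpha(\gamma)^{-1})$ and let $s\ge j$. Suppose that $|a_\alpha-\chi_\alpha(\gamma)|<p^{-s-j}|\omega_\alpha(\gamma)|$ for all $\alpha$. Then $a=\chi(\gamma t)$ for a unique $t\in T_\gamma(\bar L)$ such that $\mathrm{ord}(\beta(t)-1)>s$ for all characters $\beta$.*

*Proof:* In the coordinates $\omega_\beta(t)-1$, the functions $\chi_\alpha(\gamma t)/\omega_\alpha(\gamma)$ are power series with integral coefficients. Their Jacobian at the origin is $\prod_{\alpha>0}(1-\alpha(\gamma)^{-1})$, cf. [25, 8.2]. Hensel's lemma applies. $\square$

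**2.5. Lemma.** *For each number field $E$ there exists $c_E$ with the following property. Let $x$ be an adèle and let $t$ be an idèle of norm at least $c_E$. Then there exists $a\in E$ with $|a-x|_u\le|t|_u$ for all places $u$. If $p\ge c_E$ and $x_u=0$ for all $u|p$, then we can also require $|a|_u=|t|_u$ for all $u|p$.*

*Proof:* Let $[t]$ be the set of adèles bounded by $t$. By compactness, $\mathbb A_E=E+[t_0]$ for some idèle $t_0$. By Minkowski's theorem there exists $c_0$ such that $[t]$ meets $E^\times$ if $t$ has norm at least $c_0$. If $\xi\in E^\times\cap[t/t_0]$, then $\mathbb A_E=E+\xi[t_0]=E+[t]$. This proves the first part.

For the second part, shrink $t$ at the infinite places by a fixed large factor and let $a_0$ be given by the first part. Shrink it further at these places to an idèle $t'$ of norm $c_0$, and take $\xi\in E^\times\cap[t']$. If $p>c_0$, the product formula forces $|\xi|_u=|t|_u$ for $u|p$. If also $p>[E:\mathbb Q]$, each $u|p$ excludes at most one of the elements $a_0+i\xi$ with $0\le i\le[E:\mathbb Q]$. One of them therefore works. $\square$

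## 3. Construction of points

We recall the description of isogeny classes of special points. We then prove Theorem 3.3, which reduces the Main Theorem to local problems at $p$.

**3.1. Special points.** Let $T'$ be a maximal torus of $G$ and let $h\in X$ factor through $T'_{\mathbb R}$. The $F$-isocrystal with tensors of the reduction of $[h,1]$ can be identified, $T'(\mathbb Q)$-equivariantly, with $(V^*\otimes L,b_h\sigma)$, where $b_h\in T'(L)$ and $\kappa_{T'}(b_h)=-\mu_h$.

Let $g\in G(L)/G(W)$ satisfy $g^{-1}b_h\sigma(g)\in\mathcal B(\mathbb F)$, and let $g^p\in G(\mathbb A_f^p)$. To these is attached an isogenous point $[g,g^p]\in\mathcal N(\mathbb F)$ whose $F$-crystal is the lattice $g(V^*_{\mathbb Z_p}\otimes W)$. The construction is $G(\mathbb A_f^p)$-equivariant. For $t\in T'(\mathbb Q)$ we have
$$[tg,tg^p]=[g,g^p],\qquad \mathrm{Fr}_q[g,g^p]=[b_h^{(r)}\sigma^r(g),g^p].\tag{2}$$
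On abelian varieties, these equalities are realized by the quasi-isogeny $t$ and by the relative Frobenius. See [11, Cor. 1.4.13, Prop. 2.1.3, and Sect. 4.3] for $p>2$, and [13, Chs. 4 and 5] for all $p$.

**3.2. Frobenius pairs.** A *Frobenius pair* $(b,\gamma)$ consists of $b\in\mathcal B(\mathbb F)$, with $\nu_b$ trivial in $S_0^{\rm ad}$, and of $\gamma\in H(L)$ such that
$$b\sigma(\gamma)b^{-1}=\gamma\quad\text{and}\quad\bar\gamma^{-1}b^{(r)}\in G(W).$$
Then $\det\gamma\in D(\mathbb Q_p)$ and $\chi(\gamma)\in F\otimes\mathbb Q_p$. The operator $\bar\gamma^{-1}(b\sigma)^r$ descends $\mathcal C_b$ to $k$. The pair is *effective* if this descent is isomorphic to $\mathcal C_y$ for some $y\in\mathcal N_K(k)$.

On the descent, $(b\sigma)^r$ acts as $\bar\gamma$. Thus the valuations of the eigenvalues of $\bar\gamma$ are $r$ times the slopes, and
$$\|\omega_\alpha(\gamma)\|=q^{\langle\omega_\alpha,\nu_b\rangle}.\tag{3}$$

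If $\gamma$ is regular semisimple, then $t\mapsto b\sigma(t)b^{-1}$ gives $T_\gamma$ a $\mathbb Q_p$-structure for which $t\mapsto\chi(\gamma t)$ is defined over $\mathbb Q_p$. So if $a\in F\otimes\mathbb Q_p$ in Lemma 2.4, uniqueness shows that $t\in S(L)$ and $b\sigma(t)b^{-1}=t$.

We call $d\in D(\mathbb Q)$ *admissible* if $d\in\det(Z(H)(\mathbb R))$ and $d$ is the determinant of an element of $H(\mathbb A_f^p)$ that maps into $K^p$.

**3.3. Theorem.** *There exists a constant $c_1$ with the following property. Let $d$ be admissible, and let $t\in R(\mathbb Q_p)$ satisfy $\prod_{\alpha\in O}\|t_\alpha\|\ge c_1$ for all orbits $O\subseteq\Delta_S$. Let $\Omega\subset F\otimes\mathbb Q_p$ be either an additive coset of $t(O_F\otimes\mathbb Z_p)$ or, if $p\ge c_1$, the set $t(O_F\otimes\mathbb Z_p)^\times$. Then there exists $a\in\Omega$ such that each Frobenius pair $(b,\gamma_*)$ with $\det\gamma_*=d$ and $\chi(\gamma_*)=a$ is effective.*

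*Proof:* The argument has five parts.

**The choice of $a$.** Let $\Sigma$ be the set of primes that are not good, so that $K=K_\Sigma\prod_{\ell\notin\Sigma}K_\ell$. Let $H_\Sigma$ be the inverse image of $K_\Sigma$ in $\prod_{\ell\in\Sigma}H(\mathbb Q_\ell)$. Let $E'$ be the splitting field of the based root datum of $G$.

For each $w\in W_S$ fix two good primes that split completely in $E'$, all these primes being distinct. Let $\ell_w$ be one of the two that differs from $p$. Let $U_w\subset H_{\ell_w}$ be the open set of regular semisimple elements whose centralizer is an unramified torus of type $w$. By the end of Subsection 2.2, $\det(U_w)=\det(H_{\ell_w})$.

The map $(\det,\chi)$ is open on regular semisimple elements. The groups $H_\Sigma$ and $H_{\ell_w}$ are compact modulo points of $R$, and multiplication by points of $R$ preserves normalized radii. Thus there exists a constant $\eta>0$ such that the image under $\chi$ of the elements of determinant $d$ in $H_\Sigma$, or in $U_w$, contains a product of balls of normalized radii at least $\eta$.

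Fix a compact maximal torus $T_\infty$ of $S_{\mathbb R}$, and write $d=\det z$ with $z\in Z(H)(\mathbb R)$. The image under $\chi$ of the regular elements of $zT_\infty(\mathbb R)$ is a rescaling of a fixed open subset of $F\otimes\mathbb R$. After decreasing $\eta$, it also contains such a product of balls.

At each remaining prime $\ell\ne p$, apply Lemma 2.3 with $\theta\in T_H(\mathbb Q_\ell)\cap H_\ell$ of determinant $d$. It shows that all $a$ with $\|a_\alpha\|\le1$ come from elements of $H_\ell$ of determinant $d$.

For $c_1$ large, Lemma 2.5 applied to each $F_O$ gives $a\in F\cap\Omega$ lying in all these balls. Let $Y$ be the fibre of $(\det,\chi)$ over $(d,a)$. It is a homogeneous space of $S$ consisting of regular semisimple elements. It has a point $\gamma_\infty\in zT_\infty(\mathbb R)$, and points $\gamma_\ell\in Y(\mathbb Q_\ell)$, $\ell\ne p$, with $(\bar\gamma_\ell)_\ell\in K^p$.

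For a point $\gamma$ of $Y$, let $I_\gamma$ be its stabilizer in $G$. It is connected and reductive, with adjoint group $S_0^{\rm ad}$. Conjugation by $S$ identifies all the groups $\pi_1(I_\gamma)$ canonically with one $\Gamma$-module $\Pi$.

**The place $p$.** Let $(b,\gamma_*)$ be as in the Theorem. As $H_{\mathbb Q_p}$ is quasi-split with simply connected derived group, there exists $\gamma_p\in Y(\mathbb Q_p)$, cf. [14, Thm. 4.1]. Tori have trivial $H^1$ over $L$, so $\gamma_p=x\gamma_*x^{-1}$ with $x\in S(L)$. Let $I:=I_{\gamma_p}$. The element $b_p:=xb\sigma(x)^{-1}$ lies in $I(L)$ and is basic in $I$.

Let $M$ be the centralizer in $G$ of the maximal split subtorus of $T_{\gamma_p}$. It contains $I$, and after an $S(\mathbb Q_p)$-conjugation it is a standard Levi subgroup. The Iwasawa decomposition and Fact 2.1.1 give $\kappa_M(b_p)=-\mu'$ with $\mu'\in W_G\mu$. We replace $\mu'$ by an $M$-conjugate of $\sigma^{-1}(\mu')$. In this way $\mu'$ factors through $I$ and is conjugate to the Hodge cocharacters.

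The kernel of $\pi_1(I)\to\pi_1(M)$ is the cocharacter group of an anisotropic subtorus of $T_{\gamma_p}$. Thus $\kappa_I(b_p)+\mu'=\kappa_I(t_1)$ for an $L$-point $t_1$ of this subtorus. The Newton point of $t_1$ is trivial and $S$ is simply connected, so $t_1=x_1^{-1}\sigma(x_1)$ with $x_1\in S(L)$. Replace $(b_p,\gamma_p)$ by
$$(x_1b_p\sigma(x_1)^{-1},\,x_1\gamma_px_1^{-1})=x_1\,(b_pt_1^{-1},\gamma_p)\,x_1^{-1}.$$
As $t_1$ centralizes $\gamma_p$ and $I$, the new $\gamma_p$ is again in $Y(\mathbb Q_p)$, and conjugation by $x_1$ is defined over $\mathbb Q_p$ on $I$. We now have
$$\kappa_{I_{\gamma_p}}(b_p)=-\mu'\in\Pi_{\Gamma_p}.\tag{4}$$

**The real place.** By weak approximation, choose a maximal torus $T_0$ of $S_0$ that is anisotropic over $\mathbb R$ and over $\mathbb Q_p$. Choose $h_0\in X$ that factors through $Z^0(G)\rho(T_\infty\times T_{0,\mathbb R})$.

The images in $\Pi$ of the cocharacters of the Hodge class form one $W_S$-orbit. As $T_\infty$ is compact, all $W_S$-conjugates of $\gamma_\infty$ are real points of $Y$. Replacing $\gamma_\infty$ by one of them, we can assume that $\mu_{h_0}\in\pi_1(I_{\gamma_\infty})=\Pi$ equals $\mu'$.

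**A rational element.** The space $Y$ has points at all places, and its stabilizer is a torus that is anisotropic over $\mathbb R$. Such homogeneous spaces of simply connected groups satisfy the Hasse principle [1, Sect. 7]. Let $\gamma\in Y(\mathbb Q)$. We can assume that $\gamma_\ell=\gamma$ for almost all $\ell$.

The position of $\gamma_u$ relative to $\gamma$ is a class $\xi_u\in H^1(\mathbb Q_u,T_\gamma)$. Let $\xi\in X_*(T_\gamma)_\Gamma$ be the sum of the Tate–Nakayama images of these classes. We will make $\xi=0$ by replacing finitely many $\gamma_\ell$, $\ell\ne p$, by $G(\mathbb Q_\ell)$-conjugates.

The group $\mathrm{Gal}(\overline{\mathbb Q}/E')$ acts on $\Pi$ through a subgroup of $W_S$. Because of the primes $\ell_w$, this subgroup meets all conjugacy classes. Thus it is $W_S$; this device is taken from [23].

Let $\alpha$ be a root of a geometrically simple factor of $S$ in which the Hodge cocharacter is non-trivial. There exists $\pi\in\Pi$ with $\langle\alpha,\pi\rangle=1$. Indeed, a coroot will do unless $\alpha$ is a long root in type $C_i$, $i\ge1$, and then a conjugate of the Hodge cocharacter will do. Therefore $\alpha^\vee=(1-s_\alpha)\pi$.

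By Chebotarev's theorem there exist infinitely many $\ell\ne p$ with $\gamma_\ell=\gamma$ and with a decomposition group that acts on $\Pi$ through $\{1,s_\alpha\}$. For such an $\ell$, the coroot $\alpha^\vee$ defines a class in $H^1(\mathbb Q_\ell,T_\gamma)$. This class vanishes in $H^1(\mathbb Q_\ell,I_\gamma)=(\Pi_{s_\alpha})_{\rm tors}$, cf. [16, Thm. 1.2]. As $H^1(\mathbb Q_\ell,S)=1$, it is the position of a point of $Y(\mathbb Q_\ell)$, and this point is $G(\mathbb Q_\ell)$-conjugate to $\gamma$. Using it as $\gamma_\ell$ adds $\alpha^\vee$ to $\xi$.

The Hodge cocharacter is non-trivial in each $\mathbb Q$-simple factor. Thus these coroots generate the finite group $X_*(T_\gamma)_\Gamma$, and we can achieve $\xi=0$.

The family $(\xi_u)$ now comes from a class in $H^1(\mathbb Q,T_\gamma)$. Its image in $H^1(\mathbb Q,S)$ is trivial by the Hasse principle. So we can choose $\gamma\in Y(\mathbb Q)$ to be $S(\mathbb Q_u)$-conjugate to $\gamma_u$ for all places $u$. In particular, $(g^p)^{-1}\bar\gamma g^p\in K^p$ for some $g^p\in G(\mathbb A_f^p)$.

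**The point.** Let $T':=Z^0(G)\rho(T_\gamma\times T_0)$. An $S(\mathbb R)$-conjugate $h$ of $h_0$ factors through $T'_{\mathbb R}$, and $\mu_h=\mu'$ in $\Pi$. As $T_0$ is anisotropic over $\mathbb Q_p$, the element $b_h$ is basic in $I_\gamma$. By (4), it is $\sigma$-conjugate in $I_\gamma(L)$ to the transport of $b_p$. Hence there exists $g\in G(L)$ with
$$g^{-1}b_h\sigma(g)=b,\qquad g^{-1}\gamma g=\gamma_*.$$
We get $b_h^{(r)}\sigma^r(g)=gb^{(r)}\in\bar\gamma gG(W)$. As $\bar\gamma\in T'(\mathbb Q)$, (2) gives
$$\mathrm{Fr}_q[g,g^p]=[\bar\gamma g,g^p]=[g,\bar\gamma^{-1}g^p]\in[g,g^p]K^p.$$
Thus $[g,g^p]$ defines a point $y\in\mathcal N_K(k)$. The descent datum on its $F$-crystal is $\bar\gamma^{-1}(b_h\sigma)^r$, which $g^{-1}$ carries to $\bar\gamma_*^{-1}(b\sigma)^r$. $\square$

## 4. Proofs of the basic results

Subsection 4.1 chooses $d$. Subsections 4.2 and 4.3 produce sets $\Omega$ for Theorem 3.3. Subsections 4.4 and 4.5 prove 1.3.1 and 1.3.2, from which Corollary 1.3.3 follows at once.

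**4.1. Determinants.** Let $S_0=1$ and $b\in\mathcal B(k)$. If $\tilde b\in H(B(k))$ lifts $b$, then $(b,\tilde b^{(r)})$ is a Frobenius pair. The coset $\det(\tilde b^{(r)})\det(H_p)$ does not depend on $b$, as it contains the determinant of a lift of $\mu_k(\frac1p)$. For $d$ in this coset and $a\in F\otimes\mathbb Q_p$ with $a_\alpha\neq0$, we have
$$\log_p\|a_\alpha\|\in\langle\omega_\alpha,\mu_k\rangle+\mathbb Z.\tag{5}$$

Elements of $G(\mathbb Q)_+$ lift to elements of $H(\mathbb Q)\cap Z(H)(\mathbb R)S(\mathbb R)$. Therefore, if (♮) holds, the coset contains an admissible $d$. If $o(b)=1$, then there is an admissible $d$ in $\det(\tilde b^{(r)}R(\mathbb Q_p))$.

Now let $S_0$ be arbitrary, and let $(b,\gamma)$ be a Frobenius pair such that $b$ normalizes $T$. Let $T_b$ be the $\mathbb Z_p$-form of $T_H$ with Frobenius $t\mapsto b\sigma(t)b^{-1}$. Then $T_b(\mathbb Z_p)$ surjects onto $D(\mathbb Z_p)$. We get:

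**4.1.1. Fact.** *Multiplying $\gamma$ by an element of $R(\mathbb Q_p)T_b(\mathbb Z_p)$ gives a Frobenius pair, and in this way $\det\gamma$ can be changed by any element of $\det(H_p)$.*

**4.2. Proposition.** *There exists a constant $C$ with the following property. Let $(b,\gamma_0)$ be a Frobenius pair and let $m\ge0$. Let $U_m$ be the group of $u\in S(W)$ with $u\equiv1$ mod $p^m$ and $b\sigma(u)b^{-1}=u$. Then $\chi(\gamma_0U_m)$ contains a coset of $t(O_F\otimes\mathbb Z_p)$ for some $t$ with $\|t_\alpha\|\ge q^{\langle\omega_\alpha,\nu_b\rangle}p^{-C(m+1)}$.*

*Proof:* Let $\delta:=\dim S$, $\Lambda:=\mathrm{Lie}(S_W)$, and $\phi:=\mathrm{Ad}(b)\sigma$. We have $\phi(\Lambda)\subseteq p^{-1}\Lambda$. Let $\mathfrak m$ and $\mathfrak p$ be the parts of $\Lambda[\frac1p]$ of slope $0$ and of slopes $\ge0$. The Lie ring $\mathfrak u:=\Lambda^{\phi=1}$ spans $\mathfrak m$. It is stable under $\mathrm{Ad}(\gamma_0)$, because $\mathrm{Ad}(\gamma_0)^{-1}\phi^r$ is a bijection of $\Lambda$ that commutes with $\phi$. Let $\mathcal O$ be the valuation ring of $\bar L$.

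As in [32, Lemma 9], the lattice $\Lambda':=\sum_{i\ge0}\phi^i(\Lambda\cap\mathfrak p)$ equals the sum of its first $\delta$ terms. Indeed, the partial sums increase strictly modulo $p\Lambda'$ until they stabilize. Thus $\Lambda'\subseteq p^{-\delta}\Lambda$. The Fitting decomposition of $\Lambda'$ now shows that the projection $\mathfrak p\to\mathfrak m$ maps $\Lambda\cap\mathfrak p$ into $p^{-\delta}\mathfrak u\otimes W$.

The inverse image in $\mathfrak p_{\bar L}$ of a Borel subalgebra of $\mathfrak m_{\bar L}$ comes from a Borel subgroup scheme of $S_{\mathcal O}$. Projecting its Lie algebra to $\mathfrak m_{\bar L}$, we get:

**(∗)** for each Borel subalgebra $\mathfrak b$ of $\mathfrak m_{\bar L}$, each $\mathcal O$-linear combination of coroots of $S$ in the Cartan quotient of $\mathfrak b$ lifts to $\mathfrak b\cap p^{-\delta}\mathfrak u_{\mathcal O}$.

Let $s:=m+2\delta^2+2\delta+2$. Then $\exp(p^s\mathfrak u)\subseteq U_m$. For $x\in p^s\mathfrak u_{\mathcal O}$, let
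$$f(x):=\prod_\alpha\bigl(1-\alpha(\gamma_0\exp x)\bigr),$$
with $\alpha$ running through the roots of $\mathfrak m$. This is an integral polynomial in the matrix entries of $\mathrm{Ad}(\gamma_0)e^{\mathrm{ad}\,x}$ on $\mathfrak u$. So, in coordinates on $p^s\mathfrak u$, its terms of degree $i$ have coefficients of order at least $i(s-1)$.

Choose $\mathfrak b$ normalized by $\gamma_0$. By (∗), lift the sum of the positive coroots to $x_1\in\mathfrak b\cap p^{-\delta}\mathfrak u_{\mathcal O}$. For $\zeta\in\mathcal O^\times$ with generic residue, each factor of $f(p^{s+\delta}\zeta x_1)$ has order at most $s+2\delta$. Thus some coefficient of $f$ has order at most $\delta(s+2\delta)$.

Put $j_0:=\delta(s+2\delta+1)$. By the choice of $s$, all terms of degree $>\delta$ have order $>j_0$. Apply the Mahler expansion to the sum of the other terms. As $\mathrm{ord}(\delta!)\le\delta$, we find $x\in p^s\mathfrak u$ with $\mathrm{ord}f(x)\le j_0$. The element $\gamma:=\gamma_0\exp x$ is regular semisimple, and its number $j$ in Lemma 2.4 is at most $j_0$.

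Apply Lemma 2.4 to $\gamma$, with $s':=s+\delta+j_0$ in place of $s$ and with $a\in F\otimes\mathbb Q_p$. By (3), it remains to show that the resulting element $t_1\in T_\gamma$ lies in $U_m$.

By (∗), $\log t_1$ is the projection to $\mathrm{Lie}(T_\gamma)$ of an element of $p^{s'-\delta}\mathfrak u_{\mathcal O}$. This projection is the operator $f(x)^{-1}\prod_\alpha(\mathrm{Ad}(\gamma)-\alpha(\gamma))$, which maps $\mathfrak u_{\mathcal O}$ into $p^{-j_0}\mathfrak u_{\mathcal O}$. As $\log t_1$ is fixed by $\phi$, it lies in $p^s\mathfrak u$. Thus $t_1\in U_m$. $\square$

For a suitable $b$ and large $p$, the loss $p^{-C}$ can be avoided.

**4.3. Proposition.** *There exists a constant $p_0$ with the following property. Let $S_0=1$ and $p\ge p_0$. Let $M$ be a standard Levi subgroup scheme. Let $b\in M(L)$ normalize $T$, stabilize the base alcove of $M$, and have a Newton quasi-cocharacter with centralizer $M$. Let $(b,\gamma_0)$ be a Frobenius pair with $\bar\gamma_0\in b^{(r)}T(W)$. Then there exists $\gamma\in\gamma_0U_0$ such that $\chi(\gamma_0U_0)$ contains all $a\in F\otimes\mathbb Q_p$ with*
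$$\|a_\alpha-\chi_\alpha(\gamma)\|<q^{\langle\omega_\alpha,\nu_b\rangle}\quad\text{for all }\alpha.$$

*Proof:* The element $\gamma_0$ also stabilizes the base alcove of $M$. Let $w\in W_M$ be its linear part. Let $\Psi$ be the set of roots of $M$ that vanish on the fixed space of $w$. These are exactly the roots whose $w$-orbit has sum $0$.

The element $w$ lies in the Weyl group of $\Psi$ and has no non-zero fixed vector on the span of $\Psi$. On each irreducible component of $\Psi$, the element $\gamma_0$ therefore stabilizes an alcove and has a unique fixed point. So it permutes the vertices of this alcove transitively. This forces the component to be of some type $A_{i-1}$, and $w$ to be an $i$-cycle on it. An $i$-cycle has $i-1$ orbits on the roots. Hence the number of $w$-orbits in $\Psi$ is the rank of $1-w$.

Let $T_S:=T_b\cap S$ and let $t\in T_S(\mathbb Z_p)$. The characteristic polynomial of $\mathrm{Ad}(\gamma_0t)$ on the slope $0$ part $\mathfrak m$ is
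$$\det(Z-w\mid X_*(T_S))\prod_o\bigl(Z^{|o|}-c_o\beta_o(t)\bigr).$$
Here $o$ runs through the $w$-orbits of roots of $M$, $\beta_o$ is the sum of $o$, and $c_o$ is a unit.

The character group of $T_S(\mathbb F_p)$ is $X^*(T_S)/(p\tau-1)X^*(T_S)$ for an isometry $\tau$. So a non-zero $\beta_o$ has order on $T_S(\mathbb F_p)$ at least a positive constant times $p-1$. For $p$ large we can thus choose $t$ such that $c_o\beta_o(t)\not\equiv1$ mod $p$ whenever $\beta_o\ne0$. We can also assume $p>|W_G|$.

By the count of orbits, $1$ is then a root of the polynomial mod $p$ with multiplicity at most the rank of $S$. Thus $\gamma:=\gamma_0t$ satisfies $|1-\alpha(\gamma)|=1$ for all roots $\alpha$ of $M$. It is regular semisimple, and Lemma 2.4 applies with $s=j=0$.

We check that the resulting element $t_1\in T_\gamma$ lies in $S(W)$. Over a splitting field of $T_\gamma$, the fixed points of $\gamma$ in the building of $M^{\rm ad}$ form the apartment of $T_\gamma$, cf. [27, 3.6.1]. So this apartment contains the barycentre of the base alcove, which is therefore fixed by the bounded element $t_1$. The inverse image of $M$ in $S$ has a torsion-free fundamental group. Hence $t_1$ has trivial image in this fundamental group, and it lies in the Iwahori subgroup. Thus $t_1\in U_0$. $\square$

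**4.4. Proof of 1.3.1.** There exists a constant $\varepsilon>0$ such that each non-zero sum $\sum_{\alpha\in O}\langle\omega_\alpha,\nu_b\rangle$ is at least $\varepsilon$. In (a) to (c) we take $S_0=1$.

We prove (a). Let $P$ be the standard parabolic subgroup scheme defined by $\nu_b$, with Levi subgroup scheme $M$. The Newton quasi-cocharacter of $b$ is defined over $B(k)$. After $\sigma$-conjugating $b$ by $G(W(k))$, we can assume that its inverse defines $P$. Then $b\in P(B(k))$, and the image $b_M$ of $b$ in $M$ is basic, with Newton point $-\nu_b$.

By Fact 2.1.1, $b_M$ lies in the double coset of a minuscule $\mu'\in W_G\mu$, and this double coset is stable under $\sigma^r$. It contains a unique element of length $0$ of the Iwahori–Weyl group of $M$. This element is fixed by $\sigma^r$, so it has a representative $b'\in\mathcal B(k)$ that normalizes $T$. The element $b'$ is basic in $M$ and $\kappa_M(b')=\kappa_M(b_M)$. Hence $b'$ and $b$ are $\sigma$-conjugate in $G(L)$, and we replace $b$ by $b'$.

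By (♮), Subsection 4.1, and Fact 4.1.1, there is a Frobenius pair $(b,\gamma_0)$ as in Proposition 4.3 whose determinant $d$ is admissible.

Suppose that $p\ge p_0$. By Proposition 4.3 and (5), $\chi(\gamma_0U_0)$ contains a coset $\Omega$ with $\|t_\alpha\|=p^{e^-_\alpha}$. The positive number $e^-(b,k)$ lies in $\frac1n\mathbb Z$ and is at least $r\varepsilon-|\Delta|$. Thus $p^{e^-(b,k)}\ge q^{\varepsilon'}$ for a constant $\varepsilon'>0$.

If $p<p_0$, then Proposition 4.2 with $m=0$ gives a coset $\Omega$ with $\prod_{\alpha\in O}\|t_\alpha\|\ge q^\varepsilon p_0^{-C|\Delta|}$.

In both cases Theorem 3.3 applies once $q$ exceeds a constant. It gives an effective pair $(b,\gamma_0u)$ with $u\in U_0$. Thus (a) holds.

We prove (b). Here $\sigma(\mu)=\mu$. By Subsection 4.1 there exists $\theta\in T_H(\mathbb Q_p)$ with $\bar\theta\in\mu(\frac1p)T(\mathbb Z_p)$ and with $d:=\det\theta$ admissible. A component of $\Delta$ with two adjacent conjugate roots has type $A_{2i}$, and it has no non-zero minuscule coweight fixed by its symmetry. So Lemma 2.3 applies to $\theta$.

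Let $\Omega:=\{a:\|a_\alpha\|=p^{e_\alpha}\text{ for all }\alpha\}$. As $e(b,k)\ge\frac1n$, Theorem 3.3 applies to $\Omega$ for large $p$. Let $a$ be the element it gives. By Mazur's inequality, $e_\alpha\le\langle\omega_\alpha,\mu\rangle$. So $a=\chi(\gamma)$ for some $\gamma\in S(\mathbb Z_p)\theta$, and $(\bar\gamma,\gamma)$ is an effective Frobenius pair.

It remains to show that $\nu':=\nu_{\bar\gamma}$ equals $\nu:=\nu_b$. Write $\nu-\nu'=\sum c_\alpha\alpha^\vee$. If $\langle\alpha,\nu\rangle>0$, then (1), (3), and (5) for $\tilde b$ give $\langle\omega_\alpha,\nu\rangle=e_\alpha$. By (1) for $\gamma$, this is at most $\langle\omega_\alpha,\nu'\rangle$; thus $c_\alpha\le0$. If $\langle\alpha,\nu'\rangle>0$, then $\langle\omega_\alpha,\nu'\rangle=e_\alpha\le\langle\omega_\alpha,\nu\rangle$; thus $c_\alpha\ge0$.

For an invariant scalar product we get $(\nu-\nu',\nu)\le0\le(\nu-\nu',\nu')$. Therefore $\nu=\nu'$, and (b) holds.

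We prove (c). By Subsection 4.1 there is a Frobenius pair $(b,\gamma_0)$ with $\bar\gamma_0=b^{(r)}$ and with admissible determinant. Proposition 4.2 gives a coset in $\chi(\gamma_0U_m)$ with
$$\prod_{\alpha\in O}\|t_\alpha\|\ge p^{\,r\varepsilon-C|\Delta|(m+1)}.$$
This is at least $c_1$ if $r\ge c(m+1)$ and $c$ is large. So $(b,\gamma_0u)$ is effective for some $u\in U_m$. Its descent datum is $\rho(u)^{-1}\sigma^r$, which is congruent to $\sigma^r$ mod $p^m$. Thus (c) holds.

We prove (d). Let $b:=w\mu(\frac1p)$, and let $S_0$ be the product of the $\mathbb Q$-simple factors in which $\nu_b$ is trivial. Let $r_1$ be the order of the group of automorphisms of $X_*(T)$ generated by $W_G$ and $\Gamma$. Then $b^{(r_1)}\in\xi(\frac1p)T(W)$, where the cocharacter $\xi$ is conjugate to $r_1\nu_b$ and is fixed by $w\sigma$. It factors through $G_1$, so $\xi(\frac1p)$ lifts to some $\gamma_1\in T_b(\mathbb Q_p)$.

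Let $H_K$ be the inverse image of $K$ in $H(\mathbb A_f)$. The group
$$D(\mathbb A_f)/\bigl(D(\mathbb Q)\cap\det Z(H)(\mathbb R)\bigr)\det(H_K)$$
is finite and does not depend on $p$. Let $i$ be a multiple of its order, and let $r:=ir_1$. Then $(b,\gamma_1^i)$ is a Frobenius pair, and by Fact 4.1.1 we can make its determinant admissible.

If $i$ exceeds a constant, then Proposition 4.2 with $m=0$ and Theorem 3.3 give an effective pair with first entry $b$. One value $r_0$ of $r$ works for all choices of $S_0$. Finally, the elements $w\mu(\frac1p)$ represent all Newton strata by [28, Thm. 1.3.3], and all Ekedahl–Oort strata by [29, Thm. 1.1]. $\square$

**4.5. Proof of 1.3.2.** Take $S_0=1$. The function $\Xi:=\chi^n/\lambda$ descends to $G$, and $\Xi_\alpha(1)=(\dim V_\alpha)^n$. Let $A$ be the largest of these integers, and let $2^i>2A$. Choose $K_0$ neat and such that $\Xi(K_0)\subseteq\Xi(1)+2^i(O_F\otimes\hat{\mathbb Z})$. Let $p>\max(2,A^{|\Delta|})$.

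Let $y\in\mathcal N_K(k)$ solve the problem. We can assume that $\mathcal C_y\simeq\mathcal C_b$. By [11, Cor. 2.3.1] there exists $\gamma\in G(\mathbb Q)$, elliptic over $\mathbb R$, that is geometrically conjugate to $b^{(r)}$ at $p$ and to an element of $K^p$ away from $p$.

Fix an orbit $O$, and let $\xi\in F_O$ be the component of $\Xi(\gamma)$. It is integral away from $p$. It is congruent to $\Xi(1)$ mod $2^i$, so it is non-zero. Its complex absolute values are at most $A$. By (1), (3), and (5), we have $|\xi_\alpha|\le p^{ne_\alpha}$ at $p$. The product formula gives
$$A^{|O|}\,p^{\,n\sum_{\alpha\in O}e_\alpha}\ge1.$$
The exponent of $p$ is an integer, so it is non-negative. Thus $e(b,k)\ge0$.

Suppose that $e_\alpha\le0$ for all $\alpha\in O$. Then $(\xi-\Xi(1))/2^i$ is an algebraic integer whose conjugates all have absolute value less than $1$, so it is $0$. An elliptic element whose trace has the largest possible absolute value is a scalar. Thus $\gamma$ is trivial in the $\mathbb Q$-simple factor of $G^{\rm ad}$ to which $O$ belongs. Then so is $\nu_b$, a contradiction. $\square$

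## 5. Principally polarized abelian varieties over the prime field

In this Section $p$ is arbitrary, and the letters $m,n,F$ have new meanings. Subsections 5.1 to 5.3 construct isogeny classes. Subsection 5.4 places them in Iwahori double cosets, and Subsection 5.5 proves 1.3.4.

**5.1. Definitions.** A *triple* $(N,\psi,\phi)$ is a symplectic space over $\mathbb Q_p$ with a similitude $\phi$ of multiplier $p$. It is *algebraic* if it is the rational Dieudonné module of an abelian variety over $\mathbb F_p$ with a $\mathbb Q$-polarization that is perfect on all $\ell$-adic Tate modules, $\ell\ne p$.

Orthogonal sums of algebraic triples are algebraic. In an algebraic triple, each self-dual lattice stable under $\phi$ and $p\phi^{-1}$ comes from a principally polarized abelian variety over $\mathbb F_p$.

A polynomial is *ramified* if it is the minimal polynomial of a non-real Weil $p$-number $\pi$ such that $F:=\mathbb Q(\pi)$ is ramified over $F^+:=\mathbb Q(\pi+\bar\pi)$ at a finite place prime to $p$. The use of such a place is due to Howe [7].

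**5.2. Lemma.** *Let $(N,\psi,\phi)$ be a triple with $\phi$ semisimple of characteristic polynomial $f$.*

**(a)** *If $f$ is a power of a ramified polynomial, or if $f=(Z^2-p)^2$, then the triple is algebraic.*

**(b)** *If $f=Z^2+p$, then $(N,u\psi,\phi)$ is algebraic for some $u\in\mathbb Z_p^\times$.*

*Proof:* In the ramified case, $N$ is a free skew-hermitian $F\otimes\mathbb Q_p$-module. By diagonalizing, we can assume that its rank is $1$. By [26] there is an abelian variety over $\mathbb F_p$ of dimension $\frac12[F:\mathbb Q]$ with Frobenius $\pi$ and endomorphism algebra $F$. Its $\mathbb Q$-polarizations are the multiples of a fixed one by the totally positive $a\in F^+$.

The class of $a$ modulo norms at the places above $p$ determines the triple, and all triples of rank $1$ arise from such local classes. At a finite place $u\nmid p$ of $F^+$, the pairing is $\mathrm{Tr}(a\xi x\bar y)$ with $\bar\xi=-\xi$. The product of $\xi$ and the different is an ideal that comes from $F_u^+$. So a self-dual $O_F$-lattice always exists if $u$ is split or ramified. If $u$ is inert, it exists for one class of $a$ modulo norms, which is the trivial class for almost all $u$.

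The class at the given ramified place is free, and we choose it to satisfy the reciprocity law. Class field theory gives $a$, and an isogeny realizes the self-dual lattices.

If $f=(Z^2-p)^2$, then the triple is a symplectic plane over $\mathbb Q_p(\sqrt p)$ and so it is unique. It comes from the Weil restriction of an elliptic curve over $\mathbb F_{p^2}$ with Frobenius $p$. This proves (a).

For (b), use an elliptic curve of trace $0$. As $\mathbb Q_p(\sqrt{-p})$ is ramified, units represent both classes modulo norms. $\square$

**5.3. Lemma.** **(a)** *If $0\le m<n/2$ and $\gcd(m,n)$ is a power of $2$, then there is a ramified polynomial $Z^{2n}-p^maZ^n+p^n$ with $p\nmid a$.*

**(b)** *Each non-negative multiple of $4$ is the degree of a product of distinct ramified polynomials, each of degree at least $4$, whose roots have $p$-adic order $\frac12$.*

*Proof:* We prove (a). If $n$ is odd, let $a:=1$. If $n$ is even, let $j:=\frac n2-m$ and $a:=2p^j-\ell$, where $\ell:=5$ if $p\ne5$ and $\ell:=13$ if $p=5$. Let $\beta$ be a root of $Z^2-p^maZ+p^n$. The field $F_0:=\mathbb Q(\beta)$ is imaginary quadratic, $p$ splits in it, and $\beta$ has order $m$ at one prime above $p$.

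So $\beta$ is not an $i$-th power in $F_0$ for an odd prime $i|n$. If $n$ is even and $\pm\beta$ is a square, then $p^m(2p^j\pm a)$ is a square. This is impossible, as $2p^j-a=\ell$ and $2p^j+a\equiv3$ mod $4$ are both prime to $p$. By Capelli's criterion, $Z^n-\beta$ is irreducible over $F_0$. Thus our polynomial is irreducible, and $F=F_0F^+$.

It suffices to find a place of $F^+$ of odd ramification index above an odd prime that ramifies in $F_0$. For $n$ odd this is clear, since $[F^+:\mathbb Q]=n$ and $F_0$ has odd discriminant.

For $n$ even, $\ell$ ramifies in $F_0$. The element $(\pi+\bar\pi)/\sqrt p$ is a root of $D_n-a/p^j$, where $D_n(y+y^{-1})=y^n+y^{-n}$. Modulo $\ell$ this polynomial is $D_n-2$, and $2$ is a root whose multiplicity is a power of $\ell$. By Hensel's lemma, the minimal polynomial of $\pi+\bar\pi$ has an irreducible factor of odd degree over the unramified field $\mathbb Q_\ell(\sqrt p)$. Thus (a) holds.

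We prove (b). For $p$ odd, use the binary expansion and the polynomials $Z^{2^i}+p^{2^{i-1}}$, $i\ge2$. They become Eisenstein at $2$ under $Z\mapsto Z+1$.

For $p=2$, use the minimal polynomials of $\sqrt2\,\zeta_\ell$ for odd primes $\ell$. They are ramified at $\ell$ and have degree $4\cdot\frac{\ell-1}2$. By Bertrand's postulate, each term of the sequence $(\frac{\ell-1}2)=(1,2,3,5,\dots)$ is at most twice the previous one. So each natural number is a sum of distinct terms. $\square$

Fix a symplectic basis of $\mathbb Z_p^{2g}$, with a total order that is reversed by duality. Let $\mathcal I\subset\mathbf{Sp}_{2g}(\mathbb Z_p)$ and $\breve{\mathcal I}\subset\mathbf{Sp}_{2g}(W)$ be the groups of matrices that are upper triangular mod $p$.

**5.4. Proposition.** *Let $x$ be a monomial similitude of multiplier $p$ with slopes in $[0,1]$. Then $\mathcal Ix$ contains an element that defines an algebraic triple and has the same Newton polygon as $x$.*

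*Proof:* The cycles of $x$ on the basis split the space into orthogonal blocks. A block is either a pair of dual cycles or one self-dual cycle. We treat each block separately.

Let $e_1,\dots,e_n$ be a cycle, with $x(e_i)\in p^{c_i}\mathbb Z_p^\times e_{i+1}$. Let $m:=\sum c_i$ and
$$\eta_j:=c_1+\dots+c_{j-1}-(j-1)\tfrac mn.$$
Rotate the indices so that $\eta_1$ is minimal and $e_1$ is the largest of the $e_j$ with $\eta_j=\eta_1$.

Let $f$ be monic of degree $n$, with all roots of order $\frac mn$. Write its coefficient of $Z^{j-1}$ as $p^{c_j+\dots+c_n}z_j$. Then $\mathrm{ord}(z_j)\ge\eta_j-\eta_1$. Thus:

**(∗∗)** all $z_j$ are integral, $z_1$ is a unit, and $p|z_j$ if $e_j>e_1$.

**Case 1.** The block is a pair of dual cycles. Choose the cycle with $m\le n/2$. Let $u$ send $e_1$ to $\sum_j u_jz_je_j$, with units $u_j$. Let it fix $e_2,\dots,e_n$ and act contragrediently on the dual cycle. By (∗∗), $u\in\mathcal I$. On our cycle $ux$ is a rescaled companion matrix, with characteristic polynomial $f$ for suitable $u_j$. It remains to choose $f$.

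If $m<n/2$, use the binary expansion of $\gcd(m,n)$ to write $(m,n)$ as a sum of distinct pairs $(m_i,n_i)$ of slope $m/n$ to which Lemma 5.3 (a) applies. Let $f$ be the product of the $p$-adic factors of slope $m/n$ of the resulting polynomials.

If $m=n/2$, let $f$ be a product as in Lemma 5.3 (b), multiplied by $Z^2-p$ if $4\nmid n$.

In both situations $ux$ is semisimple on the block, and the block is algebraic by Lemma 5.2 (a).

**Case 2.** The block is a self-dual cycle. Then $n=2m$ and $e_{i+m}$ is dual to $e_i$. Let $f$ be a product as in Lemma 5.3 (b), multiplied by $Z^2+p$ if $m$ is odd. Let $u$ be the symplectic map that fixes $e_j$ for $j>m$ and satisfies
$$u(e_1)=e_1+\sum_{j>m}u_jz_je_j,\qquad u(e_i)\in e_i+\mathbb Z_p^\times z_{i+m}e_{m+1}\quad(2\le i\le m).$$
By (∗∗), $u\in\mathcal I$.

In the directed graph of the matrix $ux$, all cycles pass through $n$. Those of length at most $m$ are $j\to j+1\to\dots\to n\to j$ with $j>m$. So for suitable units $u_j$, the characteristic polynomial of $ux$ agrees with $f$ in degrees $\ge m$. Both satisfy the functional equation of a similitude of multiplier $p$, so they are equal.

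By Lemma 5.2, the block is algebraic after $\psi$ is multiplied on it by a unit. This rescaling amounts to a conjugation by a diagonal matrix of units, which keeps $ux$ in $\mathcal Ix$. $\square$

**5.5. Proof of 1.3.4.** We use the Deligne–Lusztig reduction as in [5]. Let $x$ be a monomial similitude of multiplier $p$. Let $\mathcal P(x)$ be the set of Newton polygons with slopes in $[0,1]$ of the maps $b\sigma$, $b\in\breve{\mathcal I}x\breve{\mathcal I}$. Let $\mathcal P_0(x)$ be the set of Newton polygons of the algebraic elements of $\mathcal Ix\mathcal I$. We claim that $\mathcal P(x)\subseteq\mathcal P_0(x)$.

Let $s$ be a simple affine reflection and let $l$ be the length. Newton polygons are invariant under $\sigma$-conjugation, and algebraicity is invariant under conjugation by $\mathbf{Sp}_{2g}(\mathbb Q_p)$. So the multiplication rules for double cosets give, for both $\mathcal Q=\mathcal P$ and $\mathcal Q=\mathcal P_0$,
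$$\mathcal Q(x)=\mathcal Q(sxs)\ \text{ if }l(sxs)=l(x),\qquad\mathcal Q(x)=\mathcal Q(sx)\cup\mathcal Q(sxs)\ \text{ if }l(sxs)<l(x).$$

By [6, Thm. A], conjugations by simple reflections that never increase the length lead from $x$ to an element of minimal length in its conjugacy class. By induction on $l(x)$, we can therefore assume that $x$ has minimal length. Then $\breve{\mathcal I}x\breve{\mathcal I}$ lies in one $\sigma$-conjugacy class [5, Thm. 3.5], and the claim is Proposition 5.4.

By [29, Thm. 1.1], the polarized Dieudonné module of $A$ can be written as $(W^{2g},b\sigma)$ with $b\in\breve{\mathcal I}x\breve{\mathcal I}$, where $x$ is such that all elements of this double coset define Dieudonné modules that are isomorphic mod $p$. By the claim, $\mathcal Ix\mathcal I$ contains an algebraic $\phi$ with the Newton polygon of $A$. The self-dual lattice $(\mathbb Z_p^{2g},\phi)$ gives the required $A_0$. $\square$

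## References

[1] M. Borovoi, *Abelianization of the second nonabelian Galois cohomology*, Duke Math. J. **72** (1993).

[2] F. Bruhat and J. Tits, *Groupes réductifs sur un corps local I*, Publ. Math. IHÉS **41** (1972).

[3] P. Deligne, *Variétés de Shimura: interprétation modulaire, et techniques de construction de modèles canoniques*, Proc. Sympos. Pure Math. **33**, Part 2 (1979).

[4] S. DiPippo and E. Howe, *Real polynomials with all roots on the unit circle and abelian varieties over finite fields*, J. Number Theory **73** (1998).

[5] X. He, *Geometric and homological properties of affine Deligne–Lusztig varieties*, Ann. of Math. **179** (2014). For $p$-adic fields see also his *Hecke algebras and $p$-adic groups*, Current Developments in Mathematics 2015.

[6] X. He and S. Nie, *Minimal length elements of extended affine Weyl groups*, Compos. Math. **150** (2014).

[7] E. Howe, *Kernels of polarizations of abelian varieties over finite fields*, J. Algebraic Geom. **5** (1996).

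[8] D. Kelkar, *Stable trace formula for Newton strata of Shimura varieties*, arXiv:2609.18665.

[9] W. Kim and K. Madapusi Pera, *2-adic integral canonical models*, Forum Math. Sigma **4** (2016).

[10] M. Kisin, *Integral models for Shimura varieties of abelian type*, J. Amer. Math. Soc. **23** (2010).

[11] M. Kisin, *Mod $p$ points on Shimura varieties of abelian type*, J. Amer. Math. Soc. **30** (2017).

[12] M. Kisin, K. Madapusi Pera, and S. W. Shin, *Honda–Tate theory for Shimura varieties*, Duke Math. J. **171** (2022).

[13] M. Kisin, S. W. Shin, and Y. Zhu, *The stable trace formula for Shimura varieties of abelian type*, arXiv:2110.05381.

[14] R. Kottwitz, *Rational conjugacy classes in reductive groups*, Duke Math. J. **49** (1982).

[15] R. Kottwitz, *Isocrystals with additional structure I, II*, Compositio Math. **56** (1985) and **109** (1997).

[16] R. Kottwitz, *Stable trace formula: elliptic singular terms*, Math. Ann. **275** (1986).

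[17] R. Kottwitz, *Dimensions of Newton strata in the adjoint quotient of reductive groups*, Pure Appl. Math. Q. **2** (2006).

[18] R. Kottwitz and E. Viehmann, *Generalized affine Springer fibres*, J. Inst. Math. Jussieu **11** (2012).

[19] R. Langlands and M. Rapoport, *Shimuravarietäten und Gerben*, J. reine angew. Math. **378** (1987).

[20] D. U. Lee, *Nonemptiness of Newton strata of Shimura varieties of Hodge type*, Algebra Number Theory **12** (2018).

[21] D. U. Lee, *Galois gerbs and Lefschetz number formula for Shimura varieties of Hodge type*, arXiv:1801.03057.

[22] K. Madapusi and A. Youcis, *On canonicity for integral models of Shimura varieties with hyperspecial level*, arXiv:2604.06442.

[23] G. Prasad and A. Rapinchuk, *Existence of irreducible $\mathbb R$-regular elements in Zariski-dense subgroups*, Math. Res. Lett. **10** (2003).

[24] X. Shen and C. Zhang, *Stratifications in good reductions of Shimura varieties of abelian type*, arXiv:1707.00439.

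[25] R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS **25** (1965).

[26] J. Tate, *Classes d'isogénie des variétés abéliennes sur un corps fini*, Séminaire Bourbaki 1968/69, Exp. 352.

[27] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. **33**, Part 1 (1979).

[28] A. Vasiu, *Manin problems for Shimura varieties of Hodge type*, J. Ramanujan Math. Soc. **26** (2011), 31–84.

[29] E. Viehmann, *Truncations of level 1 of elements in the loop group of a reductive group*, Ann. of Math. **179** (2014).

[30] E. Viehmann and T. Wedhorn, *Ekedahl–Oort and Newton strata for Shimura varieties of PEL type*, Math. Ann. **356** (2013).

[31] E. Vinberg, *On reductive algebraic semigroups*, Amer. Math. Soc. Transl. Ser. 2, **169** (1995).

[32] T. Zink, *On the slope filtration*, Duke Math. J. **109** (2001).
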